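# Superreplication with small transaction costs in arbitrary multinomial markets: the limit and its rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bank, Dolinsky and Perkkiö identified the scaling limit of superreplication prices in one family of complete multi-asset markets. They needed a smallness condition on the cost coefficients and showed that their formula can fail without it. We find the limit for costs of any size, in complete or incomplete multinomial markets. It is a $G$-expectation whose covariance set is defined by a convex-order constraint. For path-dependent Lipschitz claims we prove the rate $n^{-1/6+o(1)}$ in every dimension. For one asset we prove the rate $n^{-1/4+o(1)}$, with optimal exponent. For binomial models we compute the covariance set by Euclid's algorithm.

## 1. Model and results

Vectors are columns. Products, quotients, exponentials and logarithms of vectors are componentwise. We write $x^{\otimes2}=xx^\top$, $|\cdot|$ for the Euclidean norm of a vector or tensor, and $\|\cdot\|$ for the supremum norm. The *convex order* $U\preceq U'$ means that $E\varphi(U)\le E\varphi(U')$ for every convex $\varphi$.

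### The model

Fix a compact set $X\subset\mathbb R^d$ with $0\in\operatorname{int}\operatorname{conv}X$, and a compact convex set $K\ni0$. Let $X_n$ be finite sets and $K_n\ni 0$ compact convex sets such that, in Hausdorff distance,
$$\rho_n:=d_H(X_n,X)+d_H(K_n,K)\to0 .$$
Throughout, $n$ is large and $\varepsilon=n^{-1/2}$. For $(\xi_1,\dots,\xi_n)\in X_n^n$ the prices are
$$S_0=s\in(0,\infty)^d,\qquad S_k=S_{k-1}(1+\varepsilon\xi_k).$$
Let $\hat S$ be their linear interpolation on $[0,1]$.

A strategy $\gamma$ consists of holdings $\gamma_k(\xi_1,\dots,\xi_k)\in\mathbb R^d$, with $\gamma_{-1}=\gamma_n=0$. The superreplication price of $F:C([0,1];\mathbb R^d)\to\mathbb R$ is
$$V_n(F)=\inf_\gamma\max_{\xi\in X_n^n}\Big[F(\hat S)+\sum_{k=0}^n\max_{a\in K_n}\big\langle\gamma_k-\gamma_{k-1},\,S_k(1+\varepsilon a)\big\rangle\Big].$$
The box $K_n=\prod_i[-\kappa_i^-,\kappa_i^+]$ gives the usual proportional costs $\kappa_i^\pm/\sqrt n$.

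For a set $\Gamma$ of symmetric matrices, let $\mathcal Q(\Gamma)$ be the set of laws of continuous martingales $B$ on $[0,1]$ with $B_0=0$, absolutely continuous bracket, and $d\langle B\rangle/dt\in\Gamma$. Put
$$\mathbb S_t=s\exp\big(B_t-\tfrac12\operatorname{diag}\langle B\rangle_t\big),\qquad V_\Gamma(F)=\sup_{\mathcal Q(\Gamma)}E\,F(\mathbb S).$$

### Previously known results

Kusuoka [11] found $\lim V_n$ for the one-asset Cox–Ross–Rubinstein model. Dolinsky and Soner [5] extended this to nonlinear costs. Bank, Dolinsky and Gökay [1] allowed a symmetric range of log-returns, still for one asset.

For several assets, Bank, Dolinsky and Perkkiö [2] take $K_n=K$ to be a box and use He's complete model [8]:
$$X_n=X=\{x_1,\dots,x_{d+1}\},\qquad x_i=\sigma v_i,\qquad \langle v_i,v_j\rangle=(d+1)1_{i=j}-1,$$
with $\sigma$ invertible. For $a_1,\dots,a_{d+1}\in K$ put $\beta=\frac1{d+1}\sum_jv_ja_j^\top$. Let $\Gamma^0$ be the set of all matrices $\sigma\sigma^\top+\sigma\beta+\beta^\top\sigma^\top$. They prove $V_n(F)\to V_{\Gamma^0}(F)$ under the following hypothesis.

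**(A)** For every such $\beta$, the matrix $\sigma^\top+\beta$ is invertible and $v_i^\top\beta(\sigma^\top+\beta)^{-1}v_j>-1$ for all $i,j$.

They also give an example in which (A) and the conclusion both fail, and they do not identify the limit there. Grépat and Kabanov [7] prove a set-valued version of the limit theorem, again for He-type models.

To my knowledge, no convergence rate is known in the presence of costs, even for $d=1$. Without costs, Dolinsky [4] approximates path-dependent $G$-expectations at rate $n^{-1/8+o(1)}$. For functions of the terminal value, see Krylov [10] and Song [12].

### New results

Define
$$\boxed{\ \Gamma=\Big\{E\big[(A+\xi)^{\otimes2}-A^{\otimes2}\big]:\ (\xi,A)\text{ is a random element of }X\times K,\ \ A\preceq A+\xi\Big\}.\ }\tag{1}$$

**Theorem 1.**

(i) If $F$ is continuous with polynomial growth, then $V_n(F)\to V_\Gamma(F)$.

(ii) Suppose $\rho_n=O(n^{-1/2})$ and, for some $C,p$,
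$$|F(f)-F(f')|\le C(1+\|f\|+\|f'\|)^p\|f-f'\| .$$
Then $V_n(F)-V_\Gamma(F)=O(n^{-\alpha})$ for every $\alpha<1/6$. If $d=1$, or if $K_n=\{0\}$, this holds for every $\alpha<1/4$.

(iii) Let $X_n=X=\{-1,1\}^d$, $K_n=K=[0,1]^d$, $s=(1,\dots,1)$ and $F(f)=-|f^1(1)-1|$. Then $V_\Gamma(F)=0$ and $\limsup n^{1/4}V_n(F)<0$.

Thus the exponent $1/4$ is optimal for $d=1$. For $d\ge2$ the best general exponent lies in $[1/6,1/4]$, and I do not determine it.

**Theorem 2.**

(a) In the setting of [2], $\Gamma\subset\Gamma^0$. Equality holds if and only if the following is true. For every symmetric $H$ such that no coordinate of any $Hx_i$ vanishes, the corners $a_i=\arg\max_{a\in K}\langle a,Hx_i\rangle$ satisfy
$$a_i=\sum_jp_{ij}(a_j+x_j),\qquad i=1,\dots,d+1,\tag{2}$$
for some doubly stochastic matrix $(p_{ij})$. Hypothesis (A) implies this condition.

(b) Let $d=1$ and $X=\{u,-v\}$ with $u,v>0$, and let $K$ have length $\kappa>0$. Run the following algorithm on $(u,v,\kappa)$: *while $\kappa>\min(u,v)>0$, subtract $\min(u,v)$ from $\kappa$ and from the larger of $u,v$* (from either one in a tie). If it stops at $(u',v',\kappa')$, then
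$$\Gamma=\left[\frac{u'v'(u'+v'-2\kappa')}{u+v},\ \frac{uv(u+v+2\kappa)}{u+v}\right].$$
If it never stops, the left endpoint is $0$ and the right endpoint is unchanged.

By (a), Theorem 1(i) contains the main theorem of [2]. In the counterexample of [2], the set $\Gamma^0$ allows the second asset to have variance $0$, while the authors show that this variance is at least $1/24$. Section 6 shows that its exact range is $[1/6,2]$.

Constants $C$ and $O(\cdot)$ terms are uniform in $n$ and in the martingales considered.

## 2. Shadow prices and their covariances

Put
$$\Delta_\varepsilon(a,x,a')=\frac{x+a'-a+\varepsilon xa'}{1+\varepsilon a}.$$
A *shadow system* of length $m$ is a random sequence $(A_0,\xi_1,A_1,\dots,\xi_m,A_m)$, with $\xi_k\in X_n$ and $A_k\in K_n$, such that
$$D_k=\Delta_\varepsilon(A_{k-1},\xi_k,A_k)$$
are martingale differences in the natural filtration $(\mathcal F_k)$ of the sequence. Then $|D_k|\le C$, and
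$$M_k:=S_k(1+\varepsilon A_k)=M_{k-1}(1+\varepsilon D_k)$$
is a martingale. A *loop* is a shadow system with $A_0=A_m=0$.

The next lemma is the classical duality; compare [9].

**Lemma 3.** $V_n(F)=\sup EF(\hat S)$, where the supremum is over shadow systems of length $n$.

*Proof.* Summation by parts gives
$$V_n(F)=\inf_\gamma\max_PE_P\Big[F(\hat S)-\sum_{k=1}^n\langle\gamma_{k-1},M_k-M_{k-1}\rangle\Big],$$
where $P$ ranges over the compact convex set of laws on $X_n^n\times K_n^{n+1}$. By the minimax theorem we may exchange $\inf$ and $\max$. The infimum over $\gamma$ equals $E_PF(\hat S)$ if
$$E_P[M_k-M_{k-1}\mid\xi_1,\dots,\xi_{k-1}]=0\quad\text{for all }k,$$
and is $-\infty$ otherwise.

Every shadow system satisfies this condition. Conversely, if it holds, replacing $A_k$ by $E_P[A_k\mid\xi_1,\dots,\xi_k]\in K_n$ gives a shadow system with the same $S$. ∎

Put $\delta=\varepsilon+\rho_n$.

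**Lemma 4.**

(a) $\Gamma$ is a nonempty compact convex set of positive semidefinite matrices.

(b) For every shadow system and every stopping time $\tau$,
$$\operatorname{dist}\Big(E\sum_{k\le\tau}D_k^{\otimes2},\ E[\tau]\,\Gamma\Big)\le C(1+\delta E\tau).$$

(c) There is a constant $L$ such that, for all $g\in\Gamma$ and $m\ge2L$, some loop of length $m$ satisfies
$$\Big|E\sum_{k\le m}D_k^{\otimes2}-mg\Big|\le C(1+\delta m).$$

If $K_n=\{0\}$, one may take $L=0$ and omit the term $1$ in both bounds.

*Proof.* **Steering.** There is $r>0$ such that the closed $r$-ball about $0$ lies in $\operatorname{conv}X_n$ and in the convex hull of a finite subset of $X$. So there are laws $\lambda_y$ on $X_n$ (respectively $X$) with mean $y$, Borel in $y$ for $|y|\le r$.

Let $a,a'\in K_n$ with $|a-a'|\le r/2$. If $\xi\sim\lambda_y$ with $y=(a-a')/(1+\varepsilon a')$, then $E\Delta_\varepsilon(a,\xi,a')=0$. Moving along segments, a shadow system can therefore go from any point of $K_n$ to any prescribed point in exactly $L$ steps, with $L$ independent of $n$. If $K_n=\{0\}$, no steps are needed.

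**Stationary triples.** Call a random $(A,\xi,A')\in K_n\times X_n\times K_n$ *stationary* if $A$ and $A'$ have the same law and $E[\Delta_\varepsilon(A,\xi,A')\mid A]=0$. Let $\Gamma_n$ be the set of the resulting matrices $E\Delta_\varepsilon^{\otimes2}$. Define $\Gamma_\infty$ in the same way from $X$, $K$ and $\Delta_0(a,x,a')=x+a'-a$.

For $\Delta_0$, stationarity gives $E[A'+\xi\mid A]=A$. Hence
$$A'\preceq A'+\xi,\qquad E\Delta_0^{\otimes2}=E\big[(A'+\xi)^{\otimes2}-A'^{\otimes2}\big].$$
Conversely, suppose $A'\preceq A'+\xi$. Strassen's theorem [13] provides, on an extension, a variable $A$ with the law of $A'$ and $E[A'+\xi\mid A]=A$. Thus $\Gamma_\infty=\Gamma$, and this set consists of positive semidefinite matrices.

The constraint in (1) is closed and convex in the joint law. It holds for $A=0$ and centred $\xi$. This proves (a).

**Stability.** We claim that
$$d_H(\Gamma_n,\Gamma)\le C\delta.\tag{3}$$
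Take a stationary triple in either of the two models. Send it to the other by Borel nearest-point maps, obtaining $(\tilde A,\tilde\xi,\tilde A')$. The variables $\tilde A,\tilde A'$ still have the same law, and the new increment $\tilde\Delta$ differs from the old one by at most $C_0\delta$. Since $\tilde A$ is a function of $A$, the drift $b=E[\tilde\Delta\mid\tilde A]$ satisfies $|b|\le C_0\delta$.

With independent probability $p=C_0\delta/r$, replace the triple by $(\tilde A,\xi^*,\tilde A)$, where $\xi^*\sim\lambda_y$ and $y=-(1-p)b/p$. Since $\Delta_\varepsilon(a,x,a)=x$, the result is stationary. Its covariance differs from the original one by $O(\delta)$. This proves (3).

**Proof of (b).** After time $\tau$, steer back to $A_0$ in $L$ steps. Consider the occupation law
$$\frac1{E[\tau+L]}\,E\sum_{k=1}^{\tau+L}1\{(A_{k-1},\xi_k,A_k)\in\cdot\,\}.$$
(If $E[\tau+L]=0$ there is nothing to prove.) Its first and third marginals agree because $A_{\tau+L}=A_0$. Its conditional drift vanishes because $\{k\le\tau+L\}$ is known at time $k-1$. So it is stationary, and
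$$E\sum_{k\le\tau+L}D_k^{\otimes2}\in E[\tau+L]\,\Gamma_n .$$
Remove the last $L$ terms and apply (3).

**Proof of (c).** By (3), choose a stationary triple with covariance within $C\delta$ of $g$. Sample a point from the law of $A$ and steer from $0$ to it. Run the stationary Markov chain defined by the triple for $m-2L$ steps, then steer back to $0$. ∎

Conditionally on $\mathcal F_k$, the remainder of a shadow system is almost surely a shadow system. So (b) also holds conditionally.

## 3. A martingale coupling

Dolinsky [4, Section 3], following Sakhanenko, couples martingales through an auxiliary noise of fixed law. We use a Gaussian noise whose covariance moves with the martingale, chosen so as to cancel the third moments. Smoothing by a random remaining variance is familiar from the martingale central limit theorem [3].

**Lemma 5.** Let $0<h\le\eta^2\le1/2$ and $J\le1/h$. Let $\omega_1,\dots,\omega_J$ be random elements of Polish spaces and $\mathcal G_j=\sigma(\omega_1,\dots,\omega_j)$. Let $Y_j\in\mathbb R^d$ be $\mathcal G_j$-measurable, and let $\nu_j$ be a $\mathcal G_{j-1}$-measurable random law on $\mathbb R^d$.

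Suppose that $\operatorname{Law}(Y_j\mid\mathcal G_{j-1})$ and $\nu_j$ are centred, with fourth absolute moments at most $\Lambda h^2$. Denote their covariances by $c_j$ and $c_j'$. Assume one of the following:

- (α) $|c_j'-c_j|\le\Lambda h\eta$ for all $j$;
- (β) all $\nu_j$ are Gaussian, and $E\max_j|\sum_{i\le j}(c_i'-c_i)|\le\Lambda\eta$.

Then some probability space with a filtration $(\mathcal H_j)$ carries an adapted copy of $(\omega_j)$ and adapted variables $Y_j'$ such that $\operatorname{Law}(Y_j'\mid\mathcal H_{j-1})=\nu_j$ and
$$E\max_{j\le J}\Big|\sum_{i\le j}(Y_i'-Y_i)\Big|\le C(d,\Lambda)\sqrt{\eta\log(1/h)}.$$

*Proof.* **Step 1: the moving covariance.** Fix $j$, condition on $\mathcal G_{j-1}$ and drop the index. Let $Y'\sim\nu$. Using pseudo-inverses, set
$$\zeta=c^{-1/2}Y,\qquad\zeta'=c'^{-1/2}Y',\qquad G_i=E[\zeta_i'\,Y'^{\otimes2}],$$
$$T=c'-c+\frac13\Big(\sum_{i=1}^d\zeta_iG_i-Y^{\otimes2}+c\Big).$$
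The coordinates of $\zeta$ and $\zeta'$ are centred with variance at most one. Hence $|G_i|\le Ch$ and
$$ET=c'-c,\qquad E|T|^2\le Ch^2.\tag{4}$$

With $e_i$ the standard basis, $Y'=\sum_i\zeta_i'c'^{1/2}e_i$ and $E[\zeta_iY]=c^{1/2}e_i$. Therefore
$$EY'^{\otimes3}-EY^{\otimes3}-3E[Y\otimes T]=\sum_i(c'^{1/2}-c^{1/2})e_i\otimes G_i=O(h^{3/2}\eta^{1/2}).\tag{5}$$
In case (α) the last bound follows from $|c'^{1/2}-c^{1/2}|\le C|c'-c|^{1/2}$. In case (β) all $G_i$ vanish.

Restore the indices and define the $\mathcal G_j$-measurable quantities
$$R_j=\sum_{i\le j}T_i,\qquad R_j^*=\max_{i\le j}|R_i|,\qquad\Sigma_j=R_j+(\eta+R_j^*)\,\mathrm{Id}.$$
Then $\eta\,\mathrm{Id}\le\Sigma_j\le(\eta+2R_J^*)\,\mathrm{Id}$. By (4) and Doob's inequality, unconditionally,
$$ER_J^*\le\Lambda\eta+C\sqrt{Jh^2}\le C\eta.\tag{6}$$

**Step 2: one step.** Let $\varphi$ be 1-Lipschitz and put $\Phi(x,\Sigma)=\int\varphi(x+z)\,N(0,\Sigma)(dz)$. On the convex set $\{\Sigma\ge\eta\,\mathrm{Id}\}$ we have
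$$\partial_\Sigma\Phi=\tfrac12\nabla^2\Phi,\qquad|\nabla^k\Phi|\le C\eta^{(1-k)/2}\quad(1\le k\le4).$$
Put $\ell_j=R_j^*-R_{j-1}^*\in[0,|T_j|]$. Taylor's formula in $\Sigma$ gives
$$\Phi(Y_j,\Sigma_j)=\Phi(Y_j,\Sigma_{j-1})+\tfrac12\nabla^2\Phi(Y_j,\Sigma_{j-1}):T_j+O\big(\eta^{-1/2}\ell_j+\eta^{-3/2}|T_j|^2\big).$$

Now expand in $x$ about $0$. Conditionally on $\mathcal G_{j-1}$, and with $\Phi$ and its derivatives on the right evaluated at $(0,\Sigma_{j-1})$,
$$\begin{aligned}
E\Phi(Y,\Sigma_j)&=\Phi+\tfrac12\nabla^2\Phi:(c+ET)+\tfrac16\nabla^3\Phi:\big(EY^{\otimes3}+3E[Y\otimes T]\big)\\
&\qquad+O\big(\eta^{-3/2}h^2+\eta^{-1/2}E\ell_j\big),\\
E\Phi(Y',\Sigma_{j-1})&=\Phi+\tfrac12\nabla^2\Phi:c'+\tfrac16\nabla^3\Phi:EY'^{\otimes3}+O(\eta^{-3/2}h^2).
\end{aligned}$$
Subtract, and use (4), (5) and $h\le\eta^2$. By Kantorovich–Rubinstein duality, the 1-Wasserstein distance between
$$\nu_j*N(0,\Sigma_{j-1})\qquad\text{and the mixture}\qquad E\big[N(Y_j,\Sigma_j)\mid\mathcal G_{j-1}\big]$$
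is at most
$$C\big(h\sqrt\eta+\eta^{-1/2}E[\ell_j\mid\mathcal G_{j-1}]\big).\tag{7}$$

**Step 3: the construction.** We build $(Y_j',\omega_j,Z_j)$ inductively, and $\mathcal H_j$ is generated by everything built up to step $j$. We maintain two properties: $(\omega_1,\dots,\omega_j)$ has its prescribed law, and $\operatorname{Law}(Z_j\mid\mathcal G_j)=N(0,\Sigma_j)$. Start with $Z_0\sim N(0,\eta\,\mathrm{Id})$.

Given $\mathcal H_{j-1}$, draw $Y_j'$ from $\nu_j$ and set $U_j=Z_{j-1}+Y_j'$. Given $\mathcal G_{j-1}$, the variable $U_j$ has law $\nu_j*N(0,\Sigma_{j-1})$.

By Step 2 there is a joint law for $(U_j,\omega_j,Z_j)$, given $\mathcal G_{j-1}$, under which $(\omega_j,Z_j)$ has the required conditional law and $|U_j-Y_j-Z_j|$ has mean at most (7). It can be chosen measurably in the past, because optimal couplings admit measurable selections [14, Corollary 5.22]. Draw $(\omega_j,Z_j)$ from this law conditionally on $U_j$. Both properties are preserved.

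By telescoping,
$$\sum_{i\le j}(Y_i'-Y_i)=Z_j-Z_0+\sum_{i\le j}(U_i-Y_i-Z_i).$$
By (6) and (7), $\sum_{i\le J}E|U_i-Y_i-Z_i|\le C\sqrt\eta$. Each $\Sigma_j^{-1/2}Z_j$ is standard Gaussian, so $E\max_j|\Sigma_j^{-1/2}Z_j|^2\le C\log(1/h)$. Cauchy–Schwarz and (6) give $E\max_j|Z_j|\le C\sqrt{\eta\log(1/h)}$. ∎

## 4. Proof of Theorem 1(i) and (ii)

Set $\eta=\varepsilon$ if $\rho_n=O(\varepsilon)$ and either $d=1$ or $K_n=\{0\}$. In all other cases set $\eta=n^{-1/3}+\rho_n$. Write
$$\mathsf d=\sup_{t\le1}|\log S_{\lfloor nt\rfloor}-\log\mathbb S_t| .$$

**Proposition 6.** Fix $0<\theta<1/2$. Every shadow system of length $n$ can be coupled with some $B$ having law in $\mathcal Q(\Gamma)$ so that $E\mathsf d\le C\eta^\theta$. Conversely, every such $B$ can be coupled with some shadow system so that the same bound holds.

### Reduction to a grid

Put $N_t=\varepsilon\sum_{k\le nt}D_k$ and $[N]_t=\varepsilon^2\sum_{k\le nt}D_k^{\otimes2}$. Expanding the logarithm of $M$ gives
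$$\log S_{\lfloor nt\rfloor}=\log s+N_t-\tfrac12\operatorname{diag}[N]_t+O(\varepsilon).$$
For a block length $m$, let $h=m/n$ and $J=\lfloor1/h\rfloor$. By the Burkholder–Davis–Gundy inequality, the oscillation of $N$ or $B$ over one block has conditional $p$-th moment $O(h^{p/2})$. The largest of the at most $J+1$ oscillations therefore has mean $O(h^{1/2-1/p})$. Taking $p$ large, we get for any coupling
$$E\mathsf d\le Ch^\theta+E\max_{j\le J}|N_{jh}-B_{jh}|+E\max_{j\le J}\big|[N]_{jh}-\langle B\rangle_{jh}\big|.\tag{8}$$

The block increments of both brackets are $O(h)$. By Doob's inequality, at a cost $O(\sqrt h)$ either bracket may be replaced by the sum of the conditional covariances of the block increments of its martingale. For each process we may use any filtration in which it is a martingale.

### The general case

Take $m=\lfloor n\eta^2\rfloor$, so that $\eta^2/2\le h\le\eta^2$. If $\eta=n^{-1/3}+\rho_n$, then $1/m+\delta\le C\eta$. So the errors in Lemma 4(b) and (c) over one block are $O(m\eta)$. The same is true when $K_n=\{0\}$ and $\eta=\varepsilon$, by the last sentence of that lemma.

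*From a shadow system to $B$.* Let $\omega_j$ be the history up to step $jm$, and let $Y_j=N_{jh}-N_{(j-1)h}$. Let $g_j$ be the point of $\Gamma$ nearest to $c_j/h$. By Lemma 4(b), $|c_j-hg_j|\le Ch\eta$.

Apply Lemma 5(α) with $\nu_j=N(0,hg_j)$. Join the partial sums of the $Y_j'$ by Brownian bridges with covariance rate $g_j$, using fresh randomness. Given the past, each block is then a Brownian motion with covariance rate $g_j$. On $[Jh,1]$ use any fixed covariance in $\Gamma$. The resulting $B$ has law in $\mathcal Q(\Gamma)$.

*From $B$ to a shadow system.* Let $\omega_j$ be the path of $B$ up to time $jh$, and let $Y_j=B_{jh}-B_{(j-1)h}$. By convexity, $c_j\in h\Gamma$. Fix a finite $\eta$-net of $\Gamma$, and for each of its points a loop from Lemma 4(c). Select the loop of a point nearest to $c_j/h$, and let $\nu_j$ be the law of $\varepsilon\sum_{k\le m}D_k$ for that loop.

Lemma 5(α) applies. Using fresh randomness, draw the $j$-th loop conditionally on its sum being $Y_j'$. Given the past, it has the law of the selected loop. All loops start and end at $0$, so they concatenate to a shadow system. Complete it to length $n$ with $A_k=0$ and centred $\xi_k$.

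In both directions, (8) gives
$$E\mathsf d\le C\big(h^\theta+\sqrt{\eta\log(1/h)}+\eta\big)\le C\eta^\theta .$$

### One asset

Now let $d=1$, $\delta=O(\varepsilon)$, $\eta=\varepsilon$ and $\Gamma=[g_-,g_+]$. We need two observations.

First, for every shadow system and each sign,
$$\pm\sum_{i\le k}(D_i^2-g_\pm)=H_k-I_k+O(1+\varepsilon k).\tag{9}$$
Here $H$ is a martingale, $I$ is nondecreasing, both start at $0$, and both have increments bounded by $C$. To see this, put $r_i=\pm(D_i^2-g_\pm)-C_1\varepsilon$. For $C_1$ large, Lemma 4(b) gives
$$0\le U_k:=\operatorname*{ess\,sup}_{\tau\ge k}E\Big[\sum_{k<i\le\tau}r_i\Bigm|\mathcal F_k\Big]\le C.$$
The Snell envelope $\sum_{i\le k}r_i+U_k$ is thus a supermartingale with bounded increments. Its Doob decomposition gives (9).

Second, suppose real sequences satisfy $z_0=0$, and $z_j-z_{j-1}\le u_j-u_{j-1}$ whenever $z_{j-1}>0$. Summing from the last index at which $z\le0$ gives
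$$\max_jz_j\le\max_j|z_j-z_{j-1}|+2\max_j|u_j|.\tag{10}$$

*From a shadow system to $B$.* Take $m=1$ and $h=\varepsilon^2$. Define $z_k=\sum_{i\le k}(D_i^2-g_i)$, where $g_k=g_+$ if $z_{k-1}\ge0$ and $g_k=g_-$ otherwise. Apply (10) to $z$ and to $-z$, using (9) and the monotonicity of $I$. Doob's inequality yields $E\max_k|z_k|\le C\sqrt n$.

The same bound holds with $D_i^2$ replaced by its conditional expectation. So Lemma 5(β) applies to $Y_k=\varepsilon D_k$ and $\nu_k=N(0,hg_k)$. Conclude with Brownian bridges and (8) as before.

*From $B$ to a shadow system.* Take $m=\lceil\sqrt n\rceil$, and choose loops for $g_+$ and $g_-$ by Lemma 4(c). For either loop, $Q=\sum_{k\le m}(D_k^2-g_\pm)$ satisfies $|EQ|\le C$. Then (9) gives $EI_m\le C$. Since $0\le I_m\le Cm$, we get $EI_m^2\le Cm$. Hence
$$|EQ|\le C,\qquad EQ^2\le Cm.\tag{11}$$

Put $y_t=\langle B\rangle_t$. By the Dambis–Dubins–Schwarz theorem, on an extension $B_t=W(y_t)$, where $W$ is a Brownian motion in a filtration for which each $y_t$ is a stopping time.

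We embed a shadow system in $W$ by the randomized Skorokhod embedding, starting from $\tau_0=0$. Given the conditional law prescribed for step $k$, this provides a stopping time $\tau_k\ge\tau_{k-1}$ such that $W(\tau_k)-W(\tau_{k-1})$ has the conditional law required of $\varepsilon D_k$. We then draw $(\xi_k,A_k)$ conditionally on $\varepsilon D_k$ having that value. The variables
$$\tau_k-\tau_{k-1}-\varepsilon^2D_k^2\tag{12}$$
are martingale differences with second moments $O(\varepsilon^4)$.

The step laws are prescribed as follows. Put $z_j=\tau_{jm}-y_{jh}$. In block $j$ use the $g_-$ loop if $z_{j-1}\ge0$, and the $g_+$ loop otherwise. This choice is known at time $\tau_{(j-1)m}$, because $y_{(j-1)h}$ is a stopping time. Complete the system after step $Jm$ as before.

Write the duration of block $j$ as $hg_\pm+\chi_j$, with the sign of the chosen loop. By (11) and (12), $\chi_j$ has conditional mean $O(\varepsilon^2)$ and second moment $O(m\varepsilon^4)$. Since $J\le\sqrt n$,
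$$\Big\|\max_j\Big|\sum_{i\le j}\chi_i\Big|\Big\|_{L^2}\le C\varepsilon .$$
The block increments of $y$ lie in $[hg_-,hg_+]$. So $z_j-z_{j-1}\le\chi_j$ if $z_{j-1}\ge0$, and $z_j-z_{j-1}\ge\chi_j$ otherwise. Also $|z_j-z_{j-1}|\le Ch+|\chi_j|$. By (10),
$$\big\|\max_j|z_j|\big\|_{L^2}\le C\varepsilon .$$
Together with (12), this bounds the last term of (8) by $C\varepsilon$.

The Hölder continuity and sublinear growth of $W$ give a variable $\Xi\in L^2$ with
$$|W(t')-W(t)|\le\Xi\,\big(|t'-t|^\theta+|t'-t|\big)\qquad(0\le t\le g_+,\ t'\ge0).$$
Since $N_{jh}-B_{jh}=W(\tau_{jm})-W(y_{jh})$, Cauchy–Schwarz bounds the middle term of (8) by $C\varepsilon^\theta$. This proves Proposition 6. ∎

### Passing to payoffs

For $p\ge2$, each coordinate satisfies $E[(1+\varepsilon D_k^i)^p\mid\mathcal F_{k-1}]\le1+C_p/n$. By Doob's inequality, $\|\hat S\|$ has uniformly bounded moments of all orders. So does $\|\mathbb S\|$, because $\Gamma$ is bounded. With $\Theta=1+\|\hat S\|+\|\mathbb S\|$, we have
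$$\|\hat S-\mathbb S\|\le C\Theta\min(1,\varepsilon+\mathsf d).$$

The laws of $\mathbb S$ form a tight family, by Kolmogorov's criterion. For $F$ as in (i), tightness, continuity and uniform integrability show that $E|F(\hat S)-F(\mathbb S)|\to0$, uniformly over the couplings of Proposition 6. Lemma 3 and the two directions of that proposition give (i).

For $F$ as in (ii) and any $0<q<1$, Hölder's inequality gives
$$E|F(\hat S)-F(\mathbb S)|\le CE\big[\Theta^{p+1}(\varepsilon+\mathsf d)^q\big]\le C_q\,\eta^{\theta q}.$$
Taking $\theta$ close to $1/2$ and $q$ close to $1$ gives (ii). ∎

## 5. Proof of Theorem 1(iii)

Let $\xi$ be uniform on $X$ and put $A=(1-\xi)/2$. Then $A+\xi$ and $A$ have the same law, so $0\in\Gamma$. Since $F\le0$, it follows that $V_\Gamma(F)=0$.

Take any shadow system and consider only its first coordinate. Put
$$U_k=A_k+\xi_k(1+\varepsilon A_k)=A_{k-1}+(1+\varepsilon A_{k-1})D_k,\qquad\psi(z)=z^2-(1-\varepsilon/2)z .$$
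Then
$$\psi(U_k)-\psi(A_k)=\xi_k(1+\varepsilon A_k)(U_k+A_k-1+\varepsilon/2)\ge\varepsilon/2 .$$
Indeed, the last factor is at least $\varepsilon/2$ when $\xi_k=1$, and at most $-\varepsilon/2$ when $\xi_k=-1$. On the other hand,
$$E[\psi(U_k)\mid\mathcal F_{k-1}]\le\psi(A_{k-1})+4E[D_k^2\mid\mathcal F_{k-1}].$$
The oscillation of $\psi$ on $[0,1]$ is at most $1$. So every stopping time $\tau\le n$ satisfies
$$4E\sum_{k\le\tau}D_k^2\ge\tfrac\varepsilon2E\tau-1.$$

Let $b=\sqrt\varepsilon/32$ and $\tau=n\wedge\min\{k:|M_k-M_0|\ge b\}$. For large $n$ we have $M_k\ge1/2$ before $\tau$, and $|M_\tau-M_0|\le2b$. Hence
$$4b^2\ge E(M_\tau-M_0)^2\ge\frac{\varepsilon^2}{16}\Big(\frac\varepsilon2E\tau-1\Big).$$
This gives $E\tau/n\le1/8+2\varepsilon$, so $P(\tau<n)\ge1/2$. Therefore
$$E|M_n-M_0|\ge E|M_\tau-M_0|\ge b/2 .$$
Finally, $|M_0-1|\le\varepsilon$ and $E|M_n-S_n|\le2\varepsilon$. Lemma 3 yields
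$$V_n(F)\le-\tfrac1{64}n^{-1/4}+3n^{-1/2}.\qquad∎$$

## 6. Computing the covariance set

### Proof of Theorem 2(a)

In He's model, $E\xi=0$ forces $\xi$ to be uniform. With $a_j=E[A\mid\xi=x_j]$ we then have $E\xi^{\otimes2}=\sigma\sigma^\top$ and $E[\xi A^\top]=\sigma\beta$. So $\Gamma^0$ is the set obtained from (1) by weakening $A\preceq A+\xi$ to $E\xi=0$. In particular, $\Gamma\subset\Gamma^0$.

The matrices $H$ in the statement are dense among symmetric matrices. For such an $H$, exactly one law with $E\xi=0$ maximizes $E[\xi^\top H\xi+2A^\top H\xi]$, namely the uniform law on the points $(x_i,a_i)$. The support functions of $\Gamma$ and $\Gamma^0$ therefore agree at $H$ if and only if this law satisfies $A\preceq A+\xi$. By Strassen's theorem, that is equivalent to (2). Both sets are compact and convex, so the criterion follows.

Under (A), set
$$p_{ij}=\frac{1+v_i^\top\beta(\sigma^\top+\beta)^{-1}v_j}{d+1}>0 .$$
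This matrix is doubly stochastic because $\sum_jv_j=0$. Since $\sum_jv_jv_j^\top=(d+1)\mathrm{Id}$,
$$\sum_jp_{ij}\,v_j^\top(\sigma^\top+\beta)=v_i^\top\beta .$$
Now $\beta^\top v_i=a_i-\bar a$, where $\bar a$ is the average of the $a_j$. So this identity is (2). ∎

### Proof of Theorem 2(b)

The set $\Gamma$ is unchanged by translating $K$, and by reflecting $X$ and $K$ together. Take $K=[0,\kappa]$. Then $(u+v)\Gamma$ is the set of values of $\int[(a+x)^2-a^2]\,d\pi$ over measures $\pi$ on $X\times K$ of mass $u+v$ such that
$$\int[\varphi(a+x)-\varphi(a)]\,d\pi\ge0\quad\text{for all convex }\varphi.\tag{13}$$
Linear $\varphi$ force mass $v$ on $\{x=u\}$ and mass $u$ on $\{x=-v\}$.

The value is therefore at most $uv(u+v+2\kappa)$. This bound is attained by putting the two masses at $(x,a)=(u,\kappa)$ and $(-v,0)$. Condition (13) holds because both values of $a+x$ lie outside $(0,\kappa)$ and the means agree.

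Let $w(u,v,\kappa)\ge0$ denote the minimum value.

**Upper bound for $w$.** If $\kappa\le\min(u,v)$, put the masses at $(u,0)$ and $(-v,\kappa)$. Condition (13) holds for the same reason, so
$$w(u,v,\kappa)\le uv(u+v-2\kappa).$$

If $u>v$ and $\kappa>v$, take an admissible measure for the steps $\{u-v,-v\}$ on the interval $[v,\kappa]$. Replace each point $(u-v,a)$ by the two points $(u,a-v)$ and $(-v,a)$, each carrying its full mass. The integral in (13) is unchanged for every function $\varphi$, and the total mass becomes $u+v$. Thus
$$w(u,v,\kappa)\le w(u-v,v,\kappa-v).$$

Iterating gives the required upper bound when the algorithm stops with $u',v'>0$. If it stops with $u'v'=0$, the previous triple is $(t,t,\tilde\kappa)$ with $\tilde\kappa>t$, and $w\le w(t,t,t)=0$. If it never stops, the subtracted amounts $\min(u_j,v_j)$ are summable. Taking $A=0$ gives $w\le u_jv_j(u_j+v_j)\to0$.

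**Lower bound for $w$.** It remains to treat the case $u',v'>0$, in which $0<\kappa'\le\min(u',v')$. Call a pair of functions $p,q:\mathbb R\to\mathbb R$ a *certificate* for $(u,v,\kappa)$ if

- $p$ has period $u$ and $q$ has period $v$;
- $z-p(z)$ and $z-q(z)$ are nondecreasing;
- $p=q$ on $[0,\kappa)$.

Its *value* is $2uv(\bar p-\bar q)$, where bars denote means over a period.

Given a certificate, let $\psi$ be a primitive of the function equal to $2q$ on $(-\infty,\kappa)$ and to $2p$ on $[0,\infty)$. Then $z^2-\psi(z)$ is convex. For $a\in K$,
$$\psi(a+u)-\psi(a)=2u\bar p,\qquad\psi(a-v)-\psi(a)=-2v\bar q .$$
Applying (13) to $z^2-\psi(z)$ shows that $w$ is at least the value of the certificate.

If $\kappa\le\min(u,v)$, take $p(z)=z$ on $[0,u)$ and $q(z)=z$ on $[\kappa-v,\kappa)$, extended periodically. This certificate has value $uv(u+v-2\kappa)$.

It now suffices to undo one step of the algorithm while preserving the value. We concatenate periods, as in the extremal examples for the Fine–Wilf theorem [6]. Suppose $u>v$; for $v>u$ exchange the roles of $p$ and $q$. Let $(p,q)$ be a certificate for $(u-v,v,\kappa-v)$. Define a $u$-periodic function by
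$$\tilde p(z)=q(z)\ \text{ on }[0,v),\qquad\tilde p(z)=p(z-v)\ \text{ on }[v,u).$$
Since $p(0)=q(0)$, these formulas also hold at the right endpoints. Hence $z-\tilde p(z)$ is nondecreasing.

We check that $\tilde p=q$ on $[0,\kappa)$. On $[v,\min(u,\kappa))$ we have $\tilde p(z)=p(z-v)=q(z-v)=q(z)$. On $[u,\kappa)$, by induction on $\lfloor z/u\rfloor$,
$$\tilde p(z)=\tilde p(z-u)=q(z-u)=p(z-u)=p(z-v)=q(z-v)=q(z).$$
So $(\tilde p,q)$ is a certificate for $(u,v,\kappa)$. The mean of $\tilde p$ is $(v\bar q+(u-v)\bar p)/u$. The new value is therefore $2(u-v)v(\bar p-\bar q)$, which equals the old one. ∎

### The counterexample of [2]

Here
$$X=\{(0,\sqrt2),\ (\pm\sqrt6/2,-\sqrt2/2)\},\qquad K=\{0\}\times[0,3\sqrt2/4].$$
An admissible pair in (1) projects to an admissible pair for the second coordinate.

Conversely, take an admissible pair for the second coordinate. Set $A^1=0$. Set $\xi^1=0$ when $\xi^2=\sqrt2$, and otherwise set $\xi^1=\pm\sqrt6/2$ with an independent fair sign. By Jensen's inequality, the resulting pair is admissible.

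So $\{g_{22}:g\in\Gamma\}$ is given by Theorem 2(b) with $(u,v,\kappa)=2^{-1/2}(2,1,3/2)$. The algorithm stops after one step, at $2^{-1/2}(1,1,1/2)$. Hence
$$\{g_{22}:g\in\Gamma\}=[1/6,\,2].$$
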